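\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm, a4wide, hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\S}{\mathcal{S}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dn}{{\downarrow}}

\begin{document}
\title{\textsf{The configuration space of a self-avoiding membrane.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider chains in the square grid, and more generally hypersurfaces in the grid $\Z^d$, which move by flipping corners without running into themselves. We show that the configuration space of every such object is a CAT(0) cubical complex, whatever its shape, its topology, and the obstacles around it. In each fixed dimension this gives a polynomial-time algorithm that decides whether two positions are connected and finds an optimal motion between them. We deduce that a robotic arm with a free end, whose links may face in all four directions, can be moved optimally in polynomial time in a planar tunnel of any fixed width. For an arm in a three-dimensional tunnel, we prove that motion planning is PSPACE-complete.
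\end{abstract}

\section{\textsf{Introduction}}

Take any finite subgraph of the square grid. It may be a robotic arm held at both ends, several arms wound around each other, a family of loops, or a network of chains; isolated vertices act as obstacles. More generally, take any finite complex $M$ made of faces of dimension at most $d-1$ of the cubical grid $\Z^d$, such as the surface of a polycube. We call $M$ a \emph{membrane}. It has one kind of move:

\smallskip
\noindent $\bullet$ \emph{Flip a corner:} If near a vertex $p$ the membrane is exactly the corner of a unit cube, and the opposite vertex $p'$ of that cube is vacant, then the corner at $p$ is replaced by the corner at $p'$.
\smallskip

\noindent In the plane, a flip exchanges two consecutive perpendicular links of a chain.

\begin{problem}\label{prob}
Decide whether a membrane can be moved from one given position to another, and if so, find an optimal motion.
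\end{problem}

The positions reachable from $M$ are the vertices of a cubical complex $\S(M)$, its \emph{configuration space}. This is a state complex in the sense of Abrams, Ghrist, and Peterson \cite{AG,GP}. Such complexes are always locally CAT(0). Ardila, Baker, and Yatchak \cite{ABY}, building on \cite{AOS}, showed how to navigate those that are globally CAT(0) by means of a \emph{poset with inconsistent pairs} (PIP), and asked which systems have this property. Our main result is that all membranes do.

\begin{theorem}\label{th:main}
For every $d\geq2$ and every membrane $M$ in $\Z^d$, the configuration space $\S(M)$ is a $\mathrm{CAT}(0)$ cubical complex. If $M$ has $n_i$ faces of dimension $d-1$ perpendicular to the $i$th axis, then the PIP of $\S(M)$ has at most $n_1n_2\cdots n_d$ elements.
\end{theorem}

\begin{corollary}\label{cor:alg}
For each fixed $d$, the PIP of $\S(M)$ can be computed, and Problem \ref{prob} can be solved, in polynomial time. One may minimize either the number of flips or the number of rounds of simultaneous flips.
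\end{corollary}

The CAT(0) property has been established for robotic arms one family at a time: the positive arm in a quadrant \cite{AG}, the arm in a strip \cite{ABY}, the arm in a tunnel of width $2$ \cite{ABCG2}, the arm with no left-facing links in a tunnel of any width \cite{ABCG}, and its analogue over a graph \cite{DMS}. Those arms have a free end, but each has a preferred direction or very little room. Similarly, for surfaces described by a height function, such as lozenge tilings, the positions are known to form a distributive lattice; this goes back to Thurston \cite{Th}. A general membrane has no preferred direction, and distant parts of it can block each other. For chains this is the setting of the polymer dynamics of Verdier and Stockmayer \cite{VS}, whose positions fall into many mutually inaccessible classes \cite{MS}. To our knowledge, Theorem \ref{th:main} is new even for a single self-avoiding chain in the plane.

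Our starting point was a question of Ardila, Bastidas, Ceballos, and Guo \cite{ABCG}. Consider an arm of $n$ links in a tunnel of width $m$, with a fixed base and a free end. It starts out horizontal, and its links may face up, down, right, or left. They asked whether its configuration space $\A_{m,n}$ is CAT(0), which would allow it to be moved optimally. We solve the motion planning problem without needing that property.

\begin{theorem}\label{th:arm}
The configuration space of a self-avoiding planar arm with one free end, among any obstacles, is homotopy equivalent to a graph. A motion with the fewest moves between two given positions in $\A_{m,n}$ can be found in time $f(m)\,n^{O(1)}$.
\end{theorem}

Our bound on $f(m)$ is doubly exponential, so the algorithm is polynomial only for fixed width. Finally, these results depend on the robot having codimension one.

\begin{theorem}\label{th:hard}
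There is a constant $K$ for which the following problem is PSPACE-complete: given $m$ and two positions of a self-avoiding arm in the tunnel $[0,\infty)\times[0,m]\times[0,K]$, decide whether they are connected by flipping corners and rotating the end.
\end{theorem}

The paper is organized as follows. Section \ref{sec:space} defines $\S(M)$ and attaches a small graph $T_Q$ to each unit cube $Q$ of the grid. We will show that these graphs are trees, and that they serve as coordinates on $\S(M)$ in place of a height function. Section \ref{sec:plane} does this in the plane, and Section \ref{sec:high} in higher dimensions. Section \ref{sec:paths} derives a distance formula, Theorem \ref{th:main}, and Corollary \ref{cor:alg}. Theorems \ref{th:arm} and \ref{th:hard} are proved in Sections \ref{sec:arm} and \ref{sec:hard}.

\section{\textsf{The configuration space}}\label{sec:space}

\subsection{\textsf{Membranes and flips}}

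We call the $d$-dimensional unit cubes of the grid \emph{cells}, and their $(d-1)$-dimensional faces \emph{facets}. A membrane is a finite set of proper faces of cells which is closed under taking faces. The \emph{star} of a vertex $p$ is the set of faces of the membrane containing $p$. For a vertex $p$ of a cell $Q$, let $C(Q,p)$ be the set of proper faces of $Q$ containing $p$.

\begin{definition}
Let $p,p'$ be opposite vertices of a cell $Q$. The \emph{flip} $(Q,p\to p')$, with \emph{source} $p$ and \emph{target} $p'$, is available at $M$ if the star of $p$ is $C(Q,p)$ and $p'\notin M$. It replaces $C(Q,p)$ by $C(Q,p')$.
\end{definition}

A face of $Q$ avoiding $p'$ lies in a facet of $Q$ containing $p$. This gives a fact we use often:
\begin{equation}\label{F}
\parbox{0.85\textwidth}{\emph{If a flip at $Q$ is available, the faces of $Q$ in $M$ are exactly those avoiding the target. Each of them lies in a facet of $Q$ which is in $M$ and contains the source.}}
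\end{equation}
In particular the result of a flip is a membrane, flips are reversible, and each cell supports at most one available flip. Flips do not enlarge the bounding box of $M$, so only finitely many positions are reachable.

Two available flips $(Q,p\to p')$ and $(R,q\to q')$ are \emph{independent} if $R$ contains neither $p$ nor $p'$. This relation is symmetric. Indeed, by \eqref{F}, if $q'\in Q$ then $q'=p'$; and if $q\in Q$ then the star of $q$ has a facet containing $p$, so $p\in R$. In the plane, two flips are independent when they involve disjoint links and have different targets. Independent flips do not affect each other's stars, so $k$ pairwise independent flips can be applied in any order, giving $2^k$ positions.

\begin{definition}
The vertices of $\S(M)$ are the positions reachable from $M$. Any $k$ pairwise independent flips available at a position span a unit $k$-cube of $\S(M)$.
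\end{definition}

A \emph{motion} is an edge path in $\S(M)$. Suppose a motion contains a flip $(Q,p\to p')$ and later its inverse, and no flip in between occurs at a cell containing $p$ or $p'$. Then we may \emph{cancel} these two flips. This gives a shorter motion with the same endpoints, homotopic to the original across a strip of squares. A motion is \emph{reduced} if no cancellation is possible.

\subsection{\textsf{CAT(0) cubical complexes}}

We use the following standard results.

\smallskip
\noindent $\bullet$ A cubical complex is CAT(0) if and only if it is simply connected and its vertex links are flag simplicial complexes \cite{Gr}. The links of $\S(M)$ are flag by construction.

\noindent $\bullet$ In a CAT(0) cubical complex, declaring opposite sides of each square equivalent partitions the edges into \emph{hyperplanes}. The hyperplane of an edge $AB$ separates the vertices closer to $A$ from those closer to $B$. An edge path is shortest if and only if it crosses no hyperplane twice, and the cubes meeting a hyperplane form a convex subcomplex \cite{Sa}.

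\noindent $\bullet$ Once a root is chosen, the hyperplanes form a PIP. Recording which hyperplanes separate a vertex from the root identifies the vertices with the \emph{consistent ideals}, that is, the order ideals with no inconsistent pair. Edges add or remove one element \cite{AOS}.

\subsection{\textsf{Local trees}}

For a cell $Q$ and a position $A$, define $h_Q(A)\in\Z^d$ as follows. Its $i$th coordinate is the number of facets of $A$ met by the ray from the center of $Q$ in the direction $-e_i$.

For each $i$, a flip at $Q$ carries one facet perpendicular to $e_i$ across $Q$. It therefore changes $h_Q$ by a vector in $\{\pm1\}^d$, and this vector determines the flip. Flips at other cells do not change $h_Q$. We think of facets as objects that slide along lines parallel to the axes. The facets on a given line keep their order. If a flip at $Q$ takes the $i$th coordinate of $h_Q$ between $k-1$ and $k$, we say it \emph{crosses the $i$-gap $k$}; it then moves the $k$th facet on the line through $Q$ in direction $e_i$.

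\begin{definition}
The vertices of the simple graph $T_Q$ are the values of $h_Q$ on the positions in $\S(M)$. Two values are adjacent if some flip at $Q$ changes one into the other. The flips at $Q$ in a motion form a walk in $T_Q$, called the \emph{trace} of the motion at $Q$.
\end{definition}

A trace \emph{backtracks} when two consecutive flips at $Q$ are inverse to each other. The core of the paper is the following statement.

\begin{proposition}\label{prop:key}
For every membrane in $\Z^d$ and every cell $Q$:

\noindent (a) $T_Q$ is a tree;

\noindent (b) the trace at $Q$ of a reduced motion never backtracks.
\end{proposition}

\section{\textsf{Membranes in the plane}}\label{sec:plane}

In this section $d=2$, and we call the facets \emph{links}.

\subsection{\textsf{Boards, routes, and folds}}

Flips preserve degrees, and vertices of degree other than $2$ never move. These vertices cut the links of the membrane into open and closed chains, which we orient. A flip exchanges a horizontal and a vertical step of one chain. It does not alter the sequence of horizontal steps, or the sequence of vertical steps.

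Consider an open chain with $a$ horizontal and $b$ vertical steps. Let $X(s)$ be its abscissa after $s$ horizontal steps, and $Y(t)$ its ordinate after $t$ vertical steps. Its \emph{board} is the rectangle $[0,a]\times[0,b]$, with the map
\[
\varphi(s,t)=(X(s),Y(t)),
\]
which sends each unit square of the board onto a cell. The chain is the image of a north-east lattice path from $(0,0)$ to $(a,b)$, its \emph{route}. For a closed chain we extend $X$, $Y$, and the route periodically, and the board is the cylinder $\mathbb{R}^2/\Z(a,b)$. In both cases the route divides the board into a northwest and a southeast side.

During a motion the boards and the maps $\varphi$ stay fixed, and each flip moves one route across one square. A point of a board enters or leaves the route only when its image enters or leaves the membrane.

\begin{definition}
An interior lattice point $(s,t)$ of a board is a \emph{fold} if $X(s-1)=X(s+1)$ and $Y(t-1)=Y(t+1)$.
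\end{definition}

\begin{lemma}\label{lem:fold}
A route never crosses a square whose southwest vertex is a fold. Hence a fold which is strictly on one side of the route is never strictly on the other.
\end{lemma}

\begin{proof}
Just before and just after such a crossing, the route would enter the fold along the same edge, and leave it once to the east and once to the north. So one of these two routes would go straight through the fold, and its chain would use the same link twice. For the second claim, note that a point off the route is on the same side as all the squares around it.
\end{proof}

\begin{lemma}\label{lem:once}
A reduced motion crosses each square of each board at most once.
\end{lemma}

\begin{proof}
Otherwise choose two crossings of one square with as few flips between them as possible. They are a flip $(Q,p\to p')$ and its inverse. The motion $\mu$ between them crosses no square twice.

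The two route edges over the links at $p'$ are present at both ends of $\mu$. So the squares adjacent to these edges are on the same side of the route at both ends, and $\mu$ does not cross them. Thus these two links stay in place during $\mu$. By \eqref{F}, no flip of $\mu$ occurs at a cell containing $p'$. Also, the two neighbors of $p$ in $Q$ remain in the membrane throughout $\mu$.

Since the motion is reduced, some flip of $\mu$ occurs at a cell containing $p$. The first one has target $p$, and brings a route onto a point $z=(s,t)$ with $\varphi(z)=p$. As $p$ is vacant at the end of $\mu$, a later flip of $\mu$ takes the route off $z$. These two flips cross different squares, which must be the squares northwest and southeast of $z$. Therefore $z$ passes from strictly one side of the route to strictly the other, and each of its four neighbors is on the route at some moment of $\mu$.

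By Lemma \ref{lem:fold}, $z$ is not a fold; say $X(s-1)\neq X(s+1)$. Then one of the points $(s\pm1,t)$ maps to the horizontal neighbor of $p$ in $Q$. That vertex never enters or leaves the membrane during $\mu$, so this point is on the route throughout $\mu$. But $z$ cannot be strictly northwest of a route through $(s-1,t)$, or strictly southeast of a route through $(s+1,t)$. This is a contradiction.
\end{proof}

\subsection{\textsf{Proof of Proposition \ref{prop:key} in the plane}}

Two consecutive steps of a walk in $T_Q$ form an \emph{$i$-turn} if they are equal in coordinate $i$ and opposite in every other coordinate.

\begin{lemma}\label{lem:turn}
The trace at $Q$ of a reduced planar motion does not backtrack. If its steps $e,e'$ form an $i$-turn, then no step after $e'$ crosses the $i$-gap of $e'$, and no step before $e$ crosses the $i$-gap of $e$.
\end{lemma}

\begin{proof}
A horizontal link corresponds to a route edge which slides up and down one column of a board. Hence steps crossing the same $2$-gap cross squares in the same column. Within this column, the direction of the crossing (northwest or southeast) determines which way the vertical link moves. So two such steps cross in the same direction exactly when they are equal in coordinate $1$. Likewise, steps crossing the same $1$-gap cross squares in the same row.

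A backtrack would therefore cross two squares of one column in opposite directions. Both map to $Q$, and no square mapping to $Q$ is crossed in between, so they are the same square. This contradicts Lemma \ref{lem:once}.

For the second claim, by symmetry and time reversal it suffices to exclude a $1$-turn $e,e'$ followed later by a step $e''$ crossing the $1$-gap of $e'$. The steps $e,e'$ cross squares of one column in the same direction, say northwest. The step $e''$ crosses a square in the row of $e'$. That square lies further west, since the square of $e'$ is not crossed again. Lifting to $\mathbb{R}^2$ if the board is a cylinder, the three squares have northeast vertices
\[
(s,t),\qquad (s,t'),\qquad (s',t'),\qquad\text{with } t<t' \text{ and } s'<s.
\]
All three map to $Q$. So $X$ reverses direction at some $s_0\in[s',s-1]$, and $Y$ reverses direction at some $t_0\in[t,t'-1]$. The fold $(s_0,t_0)$ is strictly northwest of the route just before $e$, and strictly southeast of it just after $e''$. This contradicts Lemma \ref{lem:fold}.
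\end{proof}

This proves (b). To prove (a), we first note that a nonempty trace of a reduced motion is not closed. This is clear if all its steps are equal. Otherwise it has an $i$-turn, and by Lemma \ref{lem:turn} its $i$th coordinate begins and ends on opposite sides of its value at the middle of that turn.

Each cancellation deletes a backtrack from one trace. Hence every closed trace becomes empty after deleting backtracks, and so it uses each edge of $T_Q$ an even number of times. Now take a motion that uses every edge of $\S(M)$. If $T_Q$ had a cycle, the trace would at some point return to an earlier vertex along a new edge. This would give a closed trace using that edge once. So $T_Q$ is a tree. \qed

\medskip

Any two vertices of $T_Q$ are joined by the trace of a reduced motion. Therefore \emph{every path in a planar local tree satisfies the conclusion of Lemma \ref{lem:turn}}.

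\section{\textsf{Membranes in higher dimensions}}\label{sec:high}

We prove Proposition \ref{prop:key} for $d\geq 3$ by induction. The \emph{slice} of a membrane by a plane $x_j=c$, with $c\in\Z+\frac12$, is a membrane in $\Z^{d-1}$. A flip $(Q,p\to p')$ at a cell meeting this plane induces a flip $(\bar Q,\bar p\to\bar p')$ of the slice. Here $\bar p$ and $\bar p'$ are the midpoints of the edges of $Q$ at $p$ and $p'$ in direction $e_j$. All other flips leave the slice unchanged.

Deleting coordinate $j$ thus maps $T_Q$ to $T_{\bar Q}$, taking edges to edges. By slicing repeatedly, we see that keeping only two coordinates maps $T_Q$ to a planar local tree.

\subsection{\textsf{The local graphs are trees: proof of Proposition \ref{prop:key}(a)}}

Suppose $T_Q$ contains a simple cycle. Deleting coordinate $1$ gives a closed walk in a tree, which must backtrack. The cycle itself does not, so it contains a $1$-turn $e,e'$. Continuing around the cycle, let $e''$ be the first step after $e'$ that crosses the $1$-gap of $e'$. The cycle crosses this gap an even number of times, so $e''$ and $e'$ are different edges.

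Fix $j\neq1$, and project to the planar local tree with coordinates $1$ and $j$. The images of $e,e'$ form a $1$-turn. Between $e'$ and $e''$ the projected walk does not use the image of $e'$, so it stays in the branch of the tree beyond that edge. If $e''$ and $e'$ had different images, the tree would contain a path starting with the images of $e,e'$ and ending with the image of $e''$. Lemma \ref{lem:turn} forbids this.

So for every $j$, the step $e''$ is the reverse of $e'$ in coordinates $1$ and $j$, with the same endpoints. Hence they are the same edge of $T_Q$, a contradiction. \qed

\subsection{\textsf{Reduced motions do not backtrack: proof of Proposition \ref{prop:key}(b)}}

Suppose some trace of a reduced motion backtracks. Among all backtracks at all cells, choose one with the fewest flips in between. It consists of a flip $f=(Q,p\to p')$, a motion $\mu$ with no flip at $Q$, and $f^{-1}$. No trace of $\mu$ backtracks. So by (a), if $\mu$ flips a cell $R$, then $h_R$ has different values at the two ends of $\mu$.

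Call a cell $R\neq Q$ a \emph{neighbor} if it contains $p$ or $p'$. Let $k(R)$ be the number of coordinates in which the centers of $R$ and $Q$ differ.

\smallskip
\noindent\textsf{Step 1}. \emph{If the centers of $Q$ and a neighbor $R$ agree in coordinate $j$, then the values of $h_R$ at the two ends of $\mu$ agree in all coordinates other than $j$.}
\smallskip

Slice through $Q$ and $R$ perpendicularly to $e_j$. Reduce the motion induced by $\mu$ to a motion $\nu$; it has no flip at $\bar Q$. The motion $\bar f\,\nu\,\bar f^{-1}$ backtracks at $\bar Q$, so by induction it is not reduced. The only flips that can cancel are $\bar f$ and $\bar f^{-1}$. Hence $\nu$ flips no cell containing $\bar p$ or $\bar p'$. In particular it does not flip $\bar R$, which proves the claim.

\smallskip
\noindent\textsf{Step 2}. \emph{Most neighbors are not flipped.}
\smallskip

If $k(R)\leq d-2$, then Step 1 applies to two values of $j$. So $h_R$ is the same at both ends of $\mu$, and $\mu$ does not flip $R$. Since $d\geq3$, this includes all cells sharing a facet with $Q$.

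Moreover, $\mu$ flips no cell containing $p'$. At the first such flip the star of $p'$ would still be $C(Q,p')$, so by \eqref{F} that cell would share a facet with $Q$. Thus the facets of $Q$ at $p'$ remain in the membrane throughout $\mu$. They contain every vertex of $Q$ except $p$.

Since the motion is reduced, $\mu$ does flip a cell containing $p$. Let the first such flip occur at $R$. Its target is $p$, and $k(R)$ is $d-1$ or $d$.

\smallskip
\noindent\textsf{Step 3}. \emph{The case $k(R)=d-1$.}
\smallskip

Here $R\cap Q$ is an edge $pu$. A single flip changes every coordinate of $h_R$, so by Step 1, $\mu$ flips $R$ a second time. The first flip created the $d-1$ facets of $R$ containing $pu$. The other cell on each of these facets is a neighbor with $k=d-2$, and is not flipped. So these facets are still present at the second flip at $R$.

By \eqref{F}, the source of that flip lies in all of them, so it is $p$ or $u$. It is not $u$, because the star of $u$ contains a facet of $Q$, which is not a face of $R$. So it is $p$, and the trace of $\mu$ at $R$ backtracks, a contradiction.

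\smallskip
\noindent\textsf{Step 4}. \emph{The case $k(R)=d$.}
\smallskip

Here $R\cap Q=\{p\}$. Since $p$ is vacant at the end of $\mu$, there is a next flip at a cell $R'$ containing $p$. At that moment the star of $p$ is $C(R,p)$. By \eqref{F}, either $R'=R$, or $R'$ shares with $R$ a facet containing $p$.

If $R'=R$, the source is $p$ and the trace at $R$ backtracks. Otherwise $R'\cap Q$ is an edge $pu$. Both $p$ and $u$ are in the membrane, so by \eqref{F} the edge $pu$ is too. But $pu\notin C(R,p)$. This contradiction completes the proof. \qed

\section{\textsf{Shortest paths and the proof of Theorem \ref{th:main}}}\label{sec:paths}

\begin{proposition}\label{prop:dist}
Every reduced motion is shortest. The number of flips needed to go from $A$ to $B$ in $\S(M)$ is
\[
\operatorname{dist}(A,B)=\sum_Q \operatorname{dist}_{T_Q}\big(h_Q(A),h_Q(B)\big).
\]
\end{proposition}

\begin{proof}
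The length of a motion is the sum of the lengths of its traces. By Proposition \ref{prop:key}, the traces of a reduced motion are shortest paths in trees.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
A closed motion is homotopic to a reduced one, which is empty by Proposition \ref{prop:dist}. So $\S(M)$ is simply connected, and hence CAT(0).

Let the \emph{name} of an edge of $\S(M)$ be its cell $Q$ together with the edge of $T_Q$ that it traverses. Opposite sides of a square have the same name. Conversely, by Proposition \ref{prop:dist}, the name of an edge $AB$ determines the partition of the positions into those closer to $A$ and those closer to $B$. So names correspond bijectively to hyperplanes: \emph{the elements of the PIP are the edges of the local trees}.

It remains to count them. A flip moves $d$ facets, one perpendicular to each axis. Their lines determine $Q$, and their ranks on those lines determine the $d$ gaps crossed. So the edge of $T_Q$ is a main diagonal of a known unit cube of $\Z^d$. The differences between coordinates of $h_Q$ have constant parity, and this singles out one diagonal. Thus there are at most $n_1\cdots n_d$ names.
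\end{proof}

In particular, the transition graph has diameter at most $n_1\cdots n_d$. In the plane this bound is attained by a monotone chain.

\begin{proof}[Proof of Corollary \ref{cor:alg}]
Root $\S(M)$ at $M$. Names are easy to compute from positions. To \emph{build} a set $J$ of names, start at $M$ and keep performing available flips whose names are in $J$ and have not been used yet. This always ends at a consistent ideal, and it ends at $J$ if $J$ is a consistent ideal.

We discover the elements $g$ of the PIP together with their principal ideals $\dn g$. For each set of at most $3^d$ known elements, build the union of their principal ideals, and call the result $I$. If a flip with a new name $g$ is available at $I$, perform it, and then remove elements of $I$ for as long as possible. We reach an ideal whose only maximal element is $g$; this is $\dn g$.

Suppose some element is still unknown, and let $g$ be a minimal one. The maximal elements of $\dn g\setminus\{g\}$ give flips available at that position. None is independent of $g$, since none can be removed from $\dn g$. They therefore occur at distinct cells touching the cell of $g$, and there are at most $3^d$ of them. So the search above finds $g$. By Theorem \ref{th:main}, repeating it finds the whole poset in polynomial time. Two elements are consistent if and only if the union of their principal ideals can be built.

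We now know all the trees $T_Q$. Given a membrane $M'$, let $J$ be the union of the tree paths from $h_Q(M)$ to $h_Q(M')$. Then $M'$ is reachable if and only if these paths exist and building $J$ produces $M'$. In that case the motion we built has the fewest flips. Performing in each round all available flips with unused names in $J$ gives the normal cube path, which has the fewest rounds \cite{ABY}.
\end{proof}

\begin{remark}
With the PIP in hand, Hayashi's algorithm \cite{Ha} also approximates Euclidean geodesics in $\S(M)$ in polynomial time.
\end{remark}

\section{\textsf{The robotic arm with a free end}}\label{sec:arm}

An \emph{arm} is a self-avoiding lattice path of $n\geq2$ links which starts at the origin and avoids a given set of obstacle vertices. Besides flipping corners, it may \emph{rotate} its last link by $90^\circ$ to a vacant vertex. Two moves are independent if they involve disjoint links and have different targets. As before, this defines a cubical complex $\A$ with flag links.

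\subsection{\textsf{The graph of chambers}}

Removing all cubes that involve a rotation splits $\A$ into components, which we call \emph{chambers}. Each chamber is a space $\S(M)$, where $M$ consists of the arm and the obstacles in its bounding box.

No two rotations are independent. Given a rotation, let $M^+$ be the membrane in which the arm carries both positions of its last link. The pivot has degree $3$ in $M^+$, so the flips of $M^+$ are exactly the flips of the arm that are independent of the rotation. Thus $\A$ is obtained from the chambers by attaching cylinders $\S(M^+)\times[0,1]$ along their ends.

Let $\Gamma$ be the graph with a vertex for each chamber and an edge for each cylinder. All the spaces $\S(M)$ and $\S(M^+)$ are contractible by Theorem \ref{th:main}. Hence the map $\A\to\Gamma$ that collapses them is a homotopy equivalence. This proves the first part of Theorem \ref{th:arm}.

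\begin{remark}
The graph $\Gamma$ can have cycles, so Theorem \ref{th:main} does not extend to arbitrary chains with a free end. Write $u,d,r,l$ for the four directions, and consider the arm $u^3\,r\,(dru)\,r^4d^3l^3u$ followed by one more link. The bump $dru$ can slide past the end of the arm when the last link is $l$ or $r$, but not when it is $u$.
\end{remark}

\begin{lemma}\label{lem:simple}
(a) Between any two connected positions, some shortest motion projects to a simple path in $\Gamma$.

\noindent (b) Given a motion, a shortest motion homotopic to it can be found in polynomial time.
\end{lemma}

\begin{proof}
(a) Let $N_k$ be the number of vertical links among the first $k$ links. Every move changes exactly one $N_k$, by $1$. So a motion from $A$ to $B$ has length at least $\sum_k|N_k(A)-N_k(B)|$. If $A$ and $B$ are in the same chamber, this sum counts the squares between their routes, and by Lemma \ref{lem:once} it is attained inside the chamber. So there is never a need to leave a chamber and return to it.

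(b) This is the usual shortening procedure in nonpositive curvature; compare \cite{AG}. If a motion is not shortest in its class, its lift to the CAT(0) universal cover crosses a hyperplane twice. Between a closest pair of such crossings the lift is a shortest path, so by convexity it runs alongside that hyperplane. Thus the motion contains a move and its inverse, separated only by moves independent of them. Cancel them and repeat.
\end{proof}

\subsection{\textsf{Optimal motions in a tunnel}}

Now let the arm live in $[0,\infty)\times[0,m]$. Let $\A_{m,n}$ be the component of the horizontal position, and let $\Gamma$ be its graph of chambers. A position has a horizontal word $x$ in the letters $r,l$, and a vertical word $y$ in the letters $u,d$. Flips preserve both. A rotation deletes the last letter of one word and appends a letter to the other.

Call a path \emph{forward} if it has no letter $l$. A forward path can be \emph{left-justified} by flips: repeatedly move the first vertical link that can move to the left. The result depends only on the two words.

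The forward positions span the complex studied in \cite{ABCG}, where it is shown to be CAT(0) and explicit shortest motions are given. So the forward chambers induce a tree $\Gamma_0\subseteq\Gamma$. We call the components of $\Gamma-\Gamma_0$ \emph{branches}.

\begin{lemma}\label{lem:branch}
Each branch is adjacent to exactly one vertex of $\Gamma_0$, and is incident to $2^{O(m^2)}$ edges of $\Gamma$. Given a position in the branch, these edges and their endpoints can be listed in time $2^{O(m^2)}n^{O(1)}$.
\end{lemma}

\begin{proof}
Enter the branch from a forward position with words $r^a$ and $y_1\cdots y_b$. The rotation replaces $y_b$ by $x_{a+1}=l$. So $a\geq1$, and the preceding link is vertical, with $y_{b-1}=y_b$. Let $y_{t+1}\cdots y_b$ be the last maximal run of equal letters. Then $2\leq b-t\leq m$.

Throughout the branch, $x$ begins with $r^al$. We claim that the link $y_{t+1}$ always precedes the link $x_{a+1}$. This holds on entry, and while it holds $y_{t+1}$ is not the last link and cannot be deleted. The two links cannot be exchanged. If $t>0$, this is Lemma \ref{lem:fold} for the fold $(a,t)$. If $t=0$, the exchange would put $l$ immediately after $r$. This proves the claim. So in the whole branch the words begin with $r^a$ and $y_1\cdots y_t$, and have at most $m$ further letters between them.

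Next, suppose a letter $y_{t'+1}\neq y_{t'}$ is appended within the branch. Its link comes after $x_{a+1}$, and by Lemma \ref{lem:fold} for the fold $(a,t')$ it stays there until it is deleted. When the arm leaves the branch, $x_{a+1}$ is its last link, so no such letter remains. The final rotation must repeat the preceding vertical letter. Hence the arm leaves with the same words it entered with, and so it returns to the same forward chamber.

Let $c=\max(a-m,0)$. Cut a position of the branch at its first arrival in column $c$ into a \emph{head} and a \emph{tail}. The tail, and the target of any rotation, lie in $[c,a+m]\times[0,m]$. The head is forward and, except for its last vertex, lies to the left of column $c$. So the head can be left-justified by flips that are independent of every rotation. Therefore each edge incident to the branch is represented by a rotation at a position with a left-justified head. Such a position is determined by its words and its tail, which leaves $2^{O(m^2)}$ possibilities.

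Any position in the branch tells us $a$ and the first $\max(n-a-m,0)$ vertical letters, which are constant on the branch. List all positions with these data and a left-justified head, and all their rotations. Sort them into chambers and cylinders by Corollary \ref{cor:alg}, and keep the branch containing the given position.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:arm}]
Let $A,B\in\A_{m,n}$. By Lemma \ref{lem:branch}, a simple path in $\Gamma$ between their chambers can enter only the branches containing $A$ or $B$. Its part in the tree $\Gamma_0$ is forced. So the number of such paths is bounded by a function of $m$, and we can list them.

For each path we construct a motion from $A$ to $B$ in the corresponding homotopy class. We use the listed rotations, join them inside chambers by Corollary \ref{cor:alg}, and use a motion from \cite{ABCG} for the part in $\Gamma_0$. We then shorten each motion by Lemma \ref{lem:simple}(b). Since $\A_{m,n}\to\Gamma$ is a homotopy equivalence, Lemma \ref{lem:simple}(a) shows that one of the results is a shortest motion.
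\end{proof}

\section{\textsf{The robotic arm in a three-dimensional tunnel}}\label{sec:hard}

An arm in $\Z^3$ moves by exchanging two consecutive perpendicular links, or by rotating its last link by $90^\circ$, provided the new vertex is vacant. The problem in Theorem \ref{th:hard} is in PSPACE by Savitch's theorem. We prove hardness by a reduction from \emph{Size 2 Rush Hour}.

In that puzzle, disjoint \emph{cars} occupy pairs of adjacent lattice points in a rectangular lot $[1,w]\times[1,v]$. Each car may slide along its own row or column through vacant points. Tromp and Cilibrasi \cite{TC} proved that it is PSPACE-complete to decide whether a marked car can reach the exit at the end of its row. We may assume that the exit is at the right end of row $y_0$, and that the marked car is the rightmost of the cars sliding in that row.

\subsection{\textsf{Building the arm}}

Place the lot in the plane $z=1$. The arm has three kinds of parts.

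\smallskip
\noindent $\bullet$ \emph{Tracks.} For each row $y$, take the straight path from $(0,y,0)$ to $(w+1,y,0)$. For each car $\{i,i+1\}$ sliding in that row, replace the link below it by a \emph{bump} through $(i,y,1)$ and $(i+1,y,1)$. Do the same for the columns, with tracks in the plane $z=2$ and bumps pointing down.

\smallskip
\noindent $\bullet$ \emph{Stoppers.} At the right end of each row $y\neq y_0$, continue the track through
\[
(x,z)=(w+1,0),\ (w+2,0),\ (w+2,1),\ (w+1,1),\ (w+1,2),\ (w+2,2).
\]
Attach symmetric copies at the left end of every row and at both ends of every column. Join the outer ends of adjacent stoppers by single links, on alternating sides, to form at most three paths. One runs through all the columns, one through the rows above $y_0$, and one through rows $1,\dots,y_0$, ending at $(w+1,y_0,0)$.

\smallskip
\noindent $\bullet$ \emph{Wires.} An \emph{elbow} is a congruent copy of the path that arrives in direction $e_1$, visits
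\[
000,\ 100,\ 101,\ 001,\ 011,\ 010,\ 110,\ 111,
\]
and leaves in direction $e_3$. Using straight segments and elbows, join a base point to the first path, the first path to the second, and the second to the third. To do so, prolong the loose ends outward to different distances, turn them upward, and run each wire at its own height. Keep the wires away from $[w+1,w+3]\times\{y_0\}\times[0,1]$. There are at most three wires, so bounded height suffices. Place the base below the other parts in all three coordinates, and make it the corner of the tunnel.

\smallskip
This gives a position $P$ of polynomial length, with its free end at $(w+1,y_0,0)$. Let $P'$ be obtained from $P$ by flattening the bump of the marked car and extending the end straight to $(w+3,y_0,0)$.

Every corner outside the tracks lies, together with its two neighbors, in a box completely filled by stoppers or by an elbow. So its target is occupied. A flip within a track lengthens or shortens a bump by one point at one end. A bump can grow into any vacant point of the lot, cannot grow into a stopper, and cannot shrink below two points. We call a position \emph{standard} if it differs from $P$ only in the intervals of the lot occupied by its bumps.

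A slide of a car is simulated by growing its bump and then shrinking it. Conversely, keeping the first two points of each bump turns a standard position into a position of the puzzle. A flip between standard positions then becomes at most one legal slide.

\subsection{\textsf{Proof of Theorem \ref{th:hard}}}

Suppose the puzzle is solvable. Simulate a solution, and grow the marked bump to $(w+1,y_0,1)$. Its descending link is now the last link of the arm; rotate it to direction $e_1$. Slide its ascending link to the end of the arm, and rotate that to $e_1$ as well. The marked bump is gone. Undoing the slides of the other cars in reverse order, we reach $P'$.

Suppose now that the puzzle is not solvable. Let $\lambda$ be the descending link of the marked bump, from $(i,y_0,1)$ to $(i,y_0,0)$. Call the part of the arm up to and including $\lambda$ the \emph{body}. We claim that during any motion from $P$, the body is that of a standard position reachable in the puzzle.

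While this holds we have $i<w$. By counting links, $\lambda$ is then not the last link, so it cannot rotate. The flips inside the body that we found to be blocked are blocked by vertices of the body itself. The rest of the arm can only block additional flips. It remains to consider exchanging $\lambda$ with the next link.

\noindent $\bullet$ If that link has direction $e_1$, the marked bump grows in the standard way.

\noindent $\bullet$ If it has direction $-e_1$, the target lies in the marked bump.

\noindent $\bullet$ If it has direction $\pm e_2$, then both $(i,y_0\pm1,0)$ and $(i,y_0\pm1,1)$ would have to lie outside the body. But the adjacent track or stopper occupies at least one of them.

This proves the claim. So the marked bump never disappears, and $P'$ is not reachable. \qed

\section{\textsf{Future directions and open problems}}

\begin{itemize}
\item Can the planar arm with a free end be moved optimally in time polynomial in both $m$ and $n$? What is the complexity of its motion planning problem among obstacles, or outside the component of the horizontal position?

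\item Which PIPs arise from membranes in $\Z^d$? The bound $n_1\cdots n_d$ on their size is sharp in the plane, but we do not know the correct order of growth for $d\geq3$.
\end{itemize}

\end{document}
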